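\documentclass[10pt,reqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Alg}{\mathrm{Alg}_k}
\newcommand{\Sm}{\mathrm{Alg}^{\mathrm{sm}}_k}
\newcommand{\Poly}{\mathrm{Poly}_k}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Def}{\mathcal{D}\mathrm{ef}_A}
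\newcommand{\perf}{\mathrm{perf}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathscr{E}}

\title{\large\textbf{GRADED COALGEBRAS AND DEFORMATIONS OF DE RHAM COHOMOLOGY}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mondal's theorem that de Rham cohomology, as a functor on smooth algebras over a perfect field $k$ of characteristic $p$, has a contractible space of deformations over every Artinian local ring with residue field $k$. The value of a deformation on $k[x^{1/p^\infty}]/(x)$ is a graded coalgebra. Its part of degree $<2$ is described by the binomial theorem, and coassociativity determines the rest. The argument treats all Artinian rings at once and uses neither obstruction theory nor Cartier duality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

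Let $k$ be a perfect field of characteristic $p>0$, and let $\Sm$ be the category of smooth $k$-algebras. For a ring $A$, write $\CAlg(D(A))$ for the $\infty$-category of $\mathbb{E}_\infty$-algebras over $A$. The de Rham complex $R\mapsto\Omega^*_{R/k}$ defines a functor
\[
\dR\colon \Sm\to\CAlg(D(k)).
\]
Crystalline cohomology lifts this functor to the rings $W_n(k)$, and one may ask whether it has any other lifts. Given an Artinian local ring $A$ with residue field $k$, a \emph{deformation} of $\dR$ over $A$ is a functor $F\colon\Sm\to\CAlg(D(A))$ together with an isomorphism $F\otimes^L_Ak\simeq\dR$. The deformations form the $\infty$-category
\[
\Def(\dR):=\Fun(\Sm,\CAlg(D(A)))\times_{\Fun(\Sm,\CAlg(D(k)))}\{\dR\}.
\]
The purpose of this paper is to give a simple proof of the main theorem of \cite{Mon22}.

\begin{theorem}[Mondal; Theorem~\ref{main} below]\label{intromain}
For every Artinian local ring $A$ with residue field $k$, the $\infty$-category $\Def(\dR)$ is a contractible space.
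\end{theorem}

In \cite{Mon22} this is stated for $k=\mathbb{F}_p$, with a remark that it holds over any perfect field. As in that paper, a formal argument reduces it to a statement about ordinary rings. We use the pairs
\[
(B,I)=\bigl(k[x_1^{1/p^\infty},\dots,x_m^{1/p^\infty}],\ (x_1,\dots,x_n)\bigr),\qquad 0\le n\le m,
\]
which we call \emph{elementary}. The derived de Rham cohomology of $B/I$ is the divided power envelope $D_B(I)$.

\begin{theorem}[Theorem~\ref{lifts}]\label{introlifts}
Consider the functor $(B,I)\mapsto D_B(I)$ on elementary pairs. Any two lifts of it to a functor valued in flat $A$-algebras are uniquely isomorphic.
\end{theorem}

\noindent\textbf{Outline of the proof of Theorem~\ref{intromain}.}
Let $H$ be the value of a lift on the pair $(k[x^{1/p^\infty}],(x))$. The substitutions $x\mapsto tx$ and $x\mapsto x+y$ give $H$ a grading by $\mathbb{N}[1/p]$ and a comultiplication.
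\begin{enumerate}
\item In degrees $d<2$, the Teichm\"uller lifts $[x^d]$ form a basis of $H$. Their comultiplication is given by a binomial formula that does not depend on the lift.
\item Each component $H_{d+1}\to H_d\otimes_AH_1$ of the comultiplication is bijective, because it is so over $k$.
\item If a graded coalgebra has the property in Step 2, then a coalgebra map into it, given in degrees $<2$, extends uniquely to all degrees (Proposition~\ref{extend}). Hence $H$ does not depend on the lift.
\item The resulting isomorphism is natural for the substitution $x\mapsto f$ whenever $f\in I$, because the set of $f$ for which this holds is an ideal containing $x_1,\dots,x_n$. This proves Theorem~\ref{introlifts}.
\item Kan extension and descent give Theorem~\ref{intromain}.
\end{enumerate}
The bound $2$ serves both Step 1 and Step 3. Below degree $2$ no divided power beyond the first occurs, while $a+b\ge2$ forces $a\ge1$ or $b\ge1$.

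\subsection{Motivations and related work}

Bhatt, Lurie and Mathew proved the analogue of Theorem~\ref{intromain} over $\mathbb{Z}_p$ \cite[Thm.~10.1.2]{BLM21}, by an argument that relies on the absence of $p$-torsion. Over Artinian rings, the only earlier proofs we know are the two in \cite[\S5]{Mon22}. Both reduce to $A=k[\epsilon]/\epsilon^2$ by means of Illusie's cotangent complex of a ring in a topos. Both recover a deformation from an associated pointed $\mathbb{G}_a^{\perf}$-module, using the theory of quasi-ideals and unwinding developed in \cite[\S3]{Mon22}. The first proof shows that this module is rigid by approximating it with finite group schemes and computing with their Cartier duals \cite[\S\S2.4--2.5]{Mon22}. The second deforms the Hodge map, builds a relative version of the deformed theory, and then applies Cartier duality to the Frobenius kernel $W[F]$ of the Witt vectors.

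We keep two ideas from this earlier work. The passage to semiperfect rings comes from Bhatt--Morrow--Scholze \cite{BMS19}. It was applied to the present problem, together with homogeneity arguments, in \cite[\S10]{BLM21} and \cite{Mon22}. The idea that the graded Hopf algebra $H$ controls the whole deformation is Mondal's.

What is new is the treatment of $H$. Proposition~\ref{extend} is a version, for fractional degrees, of the classical fact that the divided power algebra is a cofree cocommutative graded coalgebra. The classical fact appears in \cite[\S2.4]{Mon22} as a universal property of the Cartier dual of $\mathbb{G}_a$, and it is the fractional degrees that prevent its direct use there. Our version is proved by a short induction and holds over any ring. It therefore replaces both the computations with Cartier duals and the reduction to dual numbers. Step 4 takes the place of unwinding, and a composition series of $A$ takes the place of descendability. The facts about de Rham and crystalline cohomology that we quote are listed at the start of Section~\ref{sec:dR}; all of them are also inputs to \cite{Mon22}. We use no result of that paper.

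Related rigidity questions have since been studied with ring stacks. Li and Mondal \cite{LM21} compute the endomorphisms of the de Rham cohomology functor, and Lahoti and Manam \cite{LaM25} embed the syntomification fully faithfully into the stack of ring stacks. These results are not needed here.

\section{Graded coalgebras}

In this section we prove the extension property on which the argument rests.

\begin{notation}
Throughout, $(A,\m)$ is an Artinian local ring with residue field $k$. We fix $\ell\ge1$ with $\m^\ell=0$ and put $q=p^\ell$. Let $\Lambda=\mathbb{N}[1/p]$ be the monoid of nonnegative elements of $\mathbb{Z}[1/p]$. If $b$ lies in a perfect ring, then $b^d$ is defined for every $d\in\Lambda$, with $b^0=1$.
\end{notation}

\begin{definition}
A \emph{graded coalgebra} over a ring $R$ is an $R$-module $C=\bigoplus_{d\in\Lambda}C_d$ with a degree-preserving linear map $\Delta\colon C\to C\otimes_RC$ that is coassociative and cocommutative. There are no signs, and we do not require a counit. A \emph{morphism} is a degree-preserving linear map commuting with $\Delta$. We write
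\[
\Delta_{a,b}\colon C_{a+b}\to C_a\otimes_RC_b
\]
for the components of $\Delta$. We call $C$ \emph{periodic} if $\Delta_{d,1}$ is bijective for every $d\in\Lambda$.
\end{definition}

Since degrees are nonnegative, $C_{<2}:=\bigoplus_{d<2}C_d$ is a subcoalgebra. A tensor product of graded coalgebras is a graded coalgebra for the total degree.

\begin{example}\label{model}
Let $k\langle x\rangle$ be the divided power algebra, with basis $\gamma_n(x)$, and put
\[
\Gamma:=k[x^{1/p^\infty}]\otimes_{k[x]}k\langle x\rangle .
\]
The $x^r$ with $r\in\Lambda$ and $r<1$ form a basis of $k[x^{1/p^\infty}]$ over $k[x]$. So $\Gamma$ has a $k$-basis $(e_d)_{d\in\Lambda}$, where $e_{n+r}=x^r\gamma_n(x)$ for $n\in\mathbb{N}$ and $r<1$. Note that $e_d=x^d$ for $d<2$. Give $e_d$ degree $d$. The substitution $x\mapsto x+y$ makes $\Gamma$ a graded coalgebra over $k$, with
\[
\Delta(e_{n+r})=(x+y)^r\sum_{i+j=n}\gamma_i(x)\gamma_j(y).
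\]
Every monomial of $(x+y)^r$ other than $x^r$ has $y$-degree strictly between $0$ and $1$. Hence, for $n\ge1$, the part of $\Delta(e_{n+r})$ of $y$-degree $1$ is $x^r\gamma_{n-1}(x)\,y$. That is, $\Delta_{d,1}(e_{d+1})=e_d\otimes e_1$ for all $d$, and $\Gamma$ is periodic.
\end{example}

\begin{proposition}\label{extend}
Let $C$ and $H$ be graded coalgebras over a ring $R$, with $H$ periodic. Then every morphism $\varphi\colon C_{<2}\to H$ extends uniquely to a morphism $C\to H$.
\end{proposition}

\begin{proof}
We are given linear maps $\varphi_d\colon C_d\to H_d$ for $d<2$. We must define them for all $d$ so that
\[
E(a,b):\qquad \Delta_{a,b}\,\varphi_{a+b}=(\varphi_a\otimes\varphi_b)\,\Delta_{a,b}
\]
holds for all $a,b\in\Lambda$. It holds by assumption if $a+b<2$. Since $H$ is periodic, the equations $E(d,1)$ for $d\ge1$ have a unique solution, obtained by solving recursively for $\varphi_{d+1}$. This proves uniqueness, and defines maps for which $E(d,1)$ holds for every $d\in\Lambda$.

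We prove $E(a,b)$ by induction on $\lfloor a+b\rfloor$. Let $a+b\ge2$. By cocommutativity we may assume $b\ge1$, say $b=c+1$. In both $C$ and $H$, coassociativity gives $(1\otimes\Delta_{c,1})\Delta_{a,b}=(\Delta_{a,c}\otimes1)\Delta_{a+c,1}$. Using $E(a+c,1)$ and then the inductive hypothesis $E(a,c)$, we obtain
\begin{align*}
(1\otimes\Delta_{c,1})\,\Delta_{a,b}\,\varphi_{a+b}
&=(\Delta_{a,c}\otimes1)(\varphi_{a+c}\otimes\varphi_1)\,\Delta_{a+c,1}\\
&=(\varphi_a\otimes\varphi_c\otimes\varphi_1)(\Delta_{a,c}\otimes1)\,\Delta_{a+c,1}\\
&=(\varphi_a\otimes\varphi_c\otimes\varphi_1)(1\otimes\Delta_{c,1})\,\Delta_{a,b}\\
&=(1\otimes\Delta_{c,1})(\varphi_a\otimes\varphi_b)\,\Delta_{a,b},
\end{align*}
where the last step is $E(c,1)$. Cancelling the bijection $1\otimes\Delta_{c,1}$ gives $E(a,b)$.
\end{proof}

\section{Lifts of the divided power envelope functor}

The goal of this section is Theorem~\ref{introlifts}. We will repeatedly use the following form of Nakayama's lemma.

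\begin{lemma}\label{nak}
If $M\in D(A)$ and $M\otimes^L_Ak$ is concentrated in degree $0$, then $M$ is a flat $A$-module placed in degree $0$. A map in $D(A)$ that becomes an isomorphism after applying $-\otimes^L_Ak$ is an isomorphism. In particular, a map of flat $A$-modules that is bijective modulo $\m$ is bijective.
\end{lemma}

\begin{proof}
For any $A$-module $V$, the finite filtration $\m^iV$ exhibits $M\otimes^L_AV$ as an iterated extension of direct sums of copies of $M\otimes^L_Ak$. Under the first hypothesis, $M\otimes^L_AV$ is therefore concentrated in degree $0$ for all $V$, which gives the first claim. For the second, take $V=A$ and let $M$ be the cone of the map.
\end{proof}

\subsection{Elementary pairs}

\begin{definition}
An \emph{elementary pair} is a $k$-algebra $B$ with an ideal $I$ such that
\[
(B,I)\simeq\bigl(k[x_1^{1/p^\infty},\dots,x_m^{1/p^\infty}],\ (x_1,\dots,x_n)\bigr)
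\]
for some $0\le n\le m$. A morphism $(B,I)\to(B',I')$ is a $k$-algebra map $B\to B'$ carrying $I$ into $I'$. We denote this category by $\E$.
\end{definition}

The category $\E$ has finite coproducts, given by the tensor product of the rings and the sum of the ideals; we write them as $\otimes$. Every object is a coproduct of copies of
\[
T:=(k[t^{1/p^\infty}],0)\qquad\text{and}\qquad N:=(k[x^{1/p^\infty}],(x)).
\]
Since $B$ is perfect, morphisms $T\to(B,I)$ correspond to elements of $B$, and morphisms $N\to(B,I)$ correspond to elements of $I$.

Let $\PD$ be the functor on $\E$ sending $(B,I)$ to the divided power envelope $D_B(I)$. Envelopes commute with flat base change, so in coordinates $D_B(I)=B\otimes_{k[x_1,\dots,x_n]}k\langle x_1,\dots,x_n\rangle$ \cite[3.20, 3.21]{BO78}. Thus $\PD$ preserves finite coproducts, $\PD(T)=k[t^{1/p^\infty}]$, and $\PD(N)=\Gamma$.

\begin{definition}
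A \emph{lift} of $\PD$ is a functor $F$ from $\E$ to flat $A$-algebras, with a natural isomorphism of $k$-algebras $F/\m F\simeq\PD$. Given lifts $F,F'$ and $X\in\E$, a \emph{comparison} $F(X)\to F'(X)$ is an $A$-algebra map reducing to the identity of $\PD(X)$. A \emph{morphism of lifts} is a natural transformation consisting of comparisons.
\end{definition}

By Lemma~\ref{nak}, every comparison is bijective, and every lift takes finite coproducts to tensor products over $A$.

\begin{construction}[Teichm\"uller lifts]\label{teich}
Let $F$ be a lift, $X=(B,I)\in\E$ and $b\in B$. Choose $c\in F(X)$ lifting the image of $b^{1/q}$ in $\PD(X)$, and put $[b]:=c^q$. This does not depend on $c$. Indeed, since $p\in\m$, a congruence $c\equiv c'$ modulo $\m^i$ with $i\ge1$ implies $c^p\equiv c'^p$ modulo $\m^{i+1}$. It follows that $[b]$ lifts the image of $b$, that $[0]=0$, $[1]=1$ and $[bb']=[b][b']$, and that $[b]$ is natural in $X$. It also follows that \emph{every comparison sends $[b]$ to $[b]$.}

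By Lemma~\ref{nak}, the elements $[t^d]$, $d\in\Lambda$, form an $A$-basis of $F(T)$. So $F(T)$ is the monoid algebra of $\Lambda$ over $A$.
\end{construction}

\subsection{The coalgebra attached to a lift}

\begin{construction}\label{H}
Let $F$ be a lift and put $H:=F(N)$. For $h\in H$, $(B,I)\in\E$ and $f\in I$, let $h(f)\in F(B,I)$ be the image of $h$ under the map induced by $N\to(B,I)$, $x\mapsto f$.

The ring $F(N\otimes T)$ is free over $H$ on the elements $[t^d]$. Define
\[
H_d:=\{h\in H: h(tx)=[t^d]\,h(x)\}.
\]
For any $h\in H$, write $h(tx)=\sum_d[t^d]\,h_d(x)$ with $h_d\in H$. Setting $t=1$ gives $h=\sum_dh_d$. Expanding $h(stx)\in F(N\otimes T\otimes T)$ in two ways gives $\sum_d[s^d]\,h_d(tx)=\sum_d[s^d][t^d]\,h_d(x)$, so $h_d\in H_d$. The sum of the $H_d$ is direct because the $[t^d]$ are linearly independent. Thus $H=\bigoplus_dH_d$ is a graded $A$-algebra, and $[x^d]\in H_d$. By functoriality,
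\begin{equation}\label{scale}
h(bf)=[b^d]\,h(f)\qquad(h\in H_d,\ b\in B,\ f\in I).
\end{equation}

Next, define the $A$-algebra map $\Delta\colon H\to F(N\otimes N)=H\otimes_AH$ by $\Delta(h)=h(x+y)$. It is coassociative and cocommutative because addition is associative and commutative. By functoriality,
\begin{equation}\label{add}
h(f+g)=\sum_ih'_i(f)\,h''_i(g)\qquad\text{if }\Delta(h)=\sum_ih'_i\otimes h''_i\text{ and }f,g\in I.
\end{equation}
By \eqref{scale}, the substitution $(x,y)\mapsto(tx,ty)$ multiplies $H_a\otimes H_b$ by $[t^{a+b}]$, and multiplies $h(x+y)$ by $[t^d]$ when $h\in H_d$. So $\Delta$ preserves degrees, and $H$ is a graded coalgebra over $A$.
\end{construction}

\begin{lemma}\label{low}
The graded coalgebra $H$ is periodic, and $H_{<2}$ has the $A$-basis $([x^d])_{d<2}$. In this basis, the comultiplication of $H_{<2}$ does not depend on $F$.
\end{lemma}

\begin{proof}
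The substitution $x\mapsto tx$ multiplies $e_d$ by $t^d$, so $H/\m H$ is the graded coalgebra $\Gamma$ of Example~\ref{model}. Each $H_d$ is flat, being a summand of $H$. The first two claims thus follow from that example and Lemma~\ref{nak}.

For the last claim, choose a power $Q$ of $p$ with $dQ/q\in\mathbb{N}$. Then $([x^{1/Q}]+[y^{1/Q}])^{dQ/q}$ lifts $(x+y)^{d/q}$. Taking $q$-th powers gives
\[
\Delta[x^d]=[(x+y)^d]=\sum_{i+j=dQ}\binom{dQ}{i}\,[x^{i/Q}]\otimes[x^{j/Q}].\qedhere
\]
\end{proof}

\begin{proposition}\label{alpha}
Let $F$ and $F'$ be lifts, with associated coalgebras $H$ and $H'$. There is exactly one comparison $\alpha\colon H\to H'$ that is a morphism of graded coalgebras.
\end{proposition}

\begin{proof}
By Lemma~\ref{low} and Proposition~\ref{extend}, there is a unique morphism of graded coalgebras $\alpha\colon H\to H'$ with $\alpha[x^d]=[x^d]$ for $d<2$. Every comparison satisfies these equations, so it remains to show that $\alpha$ is a comparison.

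The case $d=0$ gives $\alpha(1)=1$. Since the comultiplications are ring maps, the multiplications of $H$ and $H'$ are morphisms of graded coalgebras. Hence so are the two maps $H\otimes_AH\to H'$ given by
\[
g\otimes h\mapsto\alpha(gh)\qquad\text{and}\qquad g\otimes h\mapsto\alpha(g)\alpha(h).
\]
The module $(H\otimes_AH)_{<2}$ is spanned by the elements $[x^a]\otimes[x^b]$ with $a+b<2$, and both maps send such an element to $[x^{a+b}]$. By Proposition~\ref{extend} the two maps are equal, so $\alpha$ is an $A$-algebra map. Finally, the reduction of $\alpha$ modulo $\m$ is an endomorphism of the periodic coalgebra $\Gamma$ that is the identity on $\Gamma_{<2}$. By Proposition~\ref{extend} it is the identity.
\end{proof}

\subsection{Uniqueness of lifts}

\begin{theorem}\label{lifts}
For any two lifts $F$ and $F'$ of $\PD$, there is exactly one morphism of lifts $F\to F'$.
\end{theorem}

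\begin{proof}
Let $\alpha$ be as in Proposition~\ref{alpha}. For $X=(B,I)\in\E$, consider the following conditions on an $A$-algebra map $\beta_X\colon F(X)\to F'(X)$:
\begin{equation}\label{beta}
\beta_X[b]=[b]\quad(b\in B),\qquad\qquad\beta_X(h(f))=(\alpha h)(f)\quad(h\in H,\ f\in I).
\end{equation}
Since $F(X)$ is a tensor product of copies of $F(T)$ and $H$, it is generated as an $A$-algebra by the elements $[b]$ and $h(f)$. So at most one map satisfies \eqref{beta}.

Suppose that $\beta$ is a morphism of lifts. It preserves Teichm\"uller lifts and commutes with the substitutions $x\mapsto tx$ and $x\mapsto x+y$. So $\beta_N$ is a morphism of graded coalgebras, and $\beta_N=\alpha$. By naturality every $\beta_X$ satisfies \eqref{beta}. This proves uniqueness.

For existence, choose coordinates on $X$, with $I=(x_1,\dots,x_n)$. Let $\beta_X$ be the corresponding tensor product of copies of $\alpha$ and of the comparison $F(T)\to F'(T)$, $[t^d]\mapsto[t^d]$. It is a comparison, so it satisfies the first equation in \eqref{beta}. Let $J$ be the set of $f\in I$ for which the second equation holds for all $h\in H$. Then:
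\begin{itemize}
\item $J$ contains $x_1,\dots,x_n$, by construction;
\item $J$ contains $0$, since $H_0=A$ and, by \eqref{scale}, elements of positive degree in $H$ or $H'$ vanish at $0$;
\item $J$ is closed under addition, by \eqref{add}, since $\alpha$ commutes with $\Delta$;
\item $J$ is closed under multiplication by $B$, by \eqref{scale}, since $\alpha$ preserves degrees and $\beta_X[b^d]=[b^d]$.
\end{itemize}
Hence $J=I$, and $\beta_X$ satisfies \eqref{beta}. A morphism $u\colon X\to Y$ in $\E$ sends the generators $[b]$ and $h(f)$ to $[u(b)]$ and $h(u(f))$. So \eqref{beta}, for $X$ and for $Y$, gives $\beta_Y\circ F(u)=F'(u)\circ\beta_X$.
\end{proof}

\section{De Rham cohomology via elementary pairs}\label{sec:dR}

In this section we show that a deformation of $\dR$ gives a lift of $\PD$, and that maps between deformations can be computed on elementary pairs.

Let $\Poly$ be the category of finitely generated polynomial $k$-algebras. Let $\Alg$ be the category of countably generated $k$-algebras; this restriction only serves to make it essentially small. For $F\colon\Sm\to\CAlg(D(A))$, we write $LF\colon\Alg\to\CAlg(D(A))$ for the left Kan extension of $F|_{\Poly}$. Thus $L\dR$ is derived de Rham cohomology, which is the same over $k$ as over $\mathbb{F}_p$ because $k$ is perfect. We use four standard facts.

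\begin{enumerate}[label=(F\arabic*),itemsep=3pt]
\item For a smooth $k$-algebra $R$, the canonical map $L\dR(R)\to\dR(R)$ is an isomorphism \cite[Cor.~3.10]{Bha12}.
\item Let $S$ be a quasiregular semiperfect $k$-algebra, for example the quotient of a perfect $k$-algebra by a regular sequence. Put $S^\flat=\varprojlim_{s\mapsto s^p}S$ and $K=\ker(S^\flat\to S)$. Then $L\dR(S)$ is concentrated in degree $0$ and is naturally isomorphic to the algebra $D_{S^\flat}(K)$ \cite[Prop.~8.12]{BMS19}.
\item For $P\in\Poly$, let $P_\perf=\varinjlim_{s\mapsto s^p}P$, and let $P^\bullet$ be the \v{C}ech conerve of $P\to P_\perf$. Then $L\dR(P)\to\mathrm{Tot}\,L\dR(P^\bullet)$ is an isomorphism. This is a case of quasisyntomic descent \cite[Ex.~5.12]{BMS19}.
\item For $n\ge1$, crystalline cohomology $R\mapsto R\Gamma_{\mathrm{crys}}(R/W_n(k))$ is a functor $\Sm\to\CAlg(D(W_n(k)))$ whose base change to $k$ is isomorphic to $\dR$. This follows from Berthelot's comparison and base change theorems \cite[Ch.~V]{Ber74}, \cite[\S7]{BO78}; see also \cite[\S10.1]{BLM21}.
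\end{enumerate}

\begin{construction}
Let $\pi\colon\E\to\Alg$ be the functor $(B,I)\mapsto B/I$. Define
\[
\Phi\colon\Fun(\Sm,\CAlg(D(A)))\to\Fun(\E,\CAlg(D(A))),\qquad \Phi F:=LF\circ\pi .
\]
Since $-\otimes^L_Ak$ preserves colimits, it commutes with $L$ and hence with $\Phi$.
\end{construction}

\begin{lemma}\label{islift}
There is a natural isomorphism $\Phi\,\dR\simeq\PD$. If $F$ is a deformation of $\dR$, then $\Phi F$ is a lift of $\PD$.
\end{lemma}

\begin{proof}
Let $(B,I)\in\E$ and $S=B/I$, and let $K$ be as in (F2). The natural map $B=B^\flat\to S^\flat$ induces $B/I\simeq S^\flat/K$. The Frobenius $\phi$ is bijective on $B$ and $S^\flat$, so it also induces $B/\phi(I)\simeq S^\flat/\phi(K)$. In characteristic $p$, an element $f$ of a divided power ideal satisfies $f^p=p!\,\gamma_p(f)=0$. So dividing by $\phi(I)$ and $\phi(K)$ does not change the two envelopes, and $D_B(I)\simeq D_{S^\flat}(K)$. The first claim now follows from (F2), and the second from Lemma~\ref{nak}.
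\end{proof}

\begin{proposition}\label{ff}
If $F$ and $F'$ are deformations of $\dR$, then $\Phi$ induces an equivalence $\Map(F,F')\to\Map(\Phi F,\Phi F')$ of spaces of natural transformations.
\end{proposition}

\begin{proof}
By (F1) and Lemma~\ref{nak}, $F$ is left Kan extended from $\Poly$. Hence
\[
\Map(F,F')\simeq\Map(F|_{\Poly},F'|_{\Poly})\simeq\Map(LF,LF').
\]
Let $\pi_*$ denote right Kan extension along $\pi$. Then $\Map(\Phi F,\Phi F')\simeq\Map(LF,\pi_*\Phi F')$, and the map in question is composition with the unit $\eta\colon LF'\to\pi_*\Phi F'$. As $LF$ is left Kan extended from $\Poly$, it suffices to show that
\[
\eta_P\colon LF'(P)\to\varprojlim_{(B,I,u)\in\E_P}LF'(B/I)
\]
is an isomorphism for $P=k[t_1,\dots,t_r]$. Here $\E_P$ is the category of elementary pairs $(B,I)$ equipped with a $k$-algebra map $u\colon P\to B/I$.

Let $B^n$ be the $(n+1)$-fold tensor power of $P_\perf$ over $k$. It surjects onto the corresponding tensor power $P^n$ over $P$. The kernel $I^n$ is generated by the differences $t_i^{(j)}-t_i^{(0)}$ for $1\le j\le n$, where $t_i^{(j)}$ is the copy of $t_i$ in the $j$-th factor. A linear change of variables shows that $(B^n,I^n)$ is elementary. We obtain a cosimplicial object $U^\bullet=(B^\bullet,I^\bullet,P\to P^\bullet)$ of $\E_P$.

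Given $Y=(B,I,u)\in\E_P$, let $\Sigma$ be the set of $k$-algebra maps $P\to B$ lifting $u$. It is nonempty because $P$ is a polynomial ring. Since $B$ is perfect, $\mathrm{Hom}_{\E_P}(U^n,Y)=\Sigma^{n+1}$. So $\mathrm{Hom}_{\E_P}(U^\bullet,Y)$ is the \v{C}ech nerve of $\Sigma\to *$, which is contractible. By the dual of the cofinality criterion \cite[Thm.~4.1.3.1]{Lur09}, limits over $\E_P$ may be computed on $U^\bullet$. Thus $\eta_P$ is the map
\[
LF'(P)\to\mathrm{Tot}\,LF'(P^\bullet).
\]
We may check in $D(A)$ that it is an isomorphism. A composition series of the $A$-module $A$ exhibits the $D(A)$-valued functor $LF'$ as a finite iterated extension of copies of $LF'\otimes^L_Ak\simeq L\dR$. As $\mathrm{Tot}$ is exact, the claim follows from (F3).
\end{proof}

\section{Formal \'etaleness of de Rham cohomology}

It remains to combine Theorem~\ref{lifts} with Proposition~\ref{ff}.

\begin{theorem}\label{main}
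Let $k$ be a perfect field of characteristic $p$, and let $A$ be an Artinian local ring with residue field $k$. Then $\Def(\dR)$ is a contractible space. In particular, $\dR$ has a deformation over $A$, unique up to unique isomorphism, and it is the base change of crystalline cohomology.
\end{theorem}

\begin{proof}
Since $k$ is perfect and $\m^\ell=0$, there is a ring map $W_\ell(k)\to A$ inducing the identity on $k$. By (F4), the functor $R\Gamma_{\mathrm{crys}}(-/W_\ell(k))\otimes^L_{W_\ell(k)}A$ is a deformation. So $\Def(\dR)$ is nonempty.

Let $F$ and $F'$ be deformations. Since $\Phi$ commutes with $-\otimes^L_Ak$, we have a commutative square
\begin{center}
\begin{tikzcd}
{\Map(F,F')} \arrow[r,"\Phi"] \arrow[d] & {\Map(\Phi F,\Phi F')} \arrow[d]\\
{\Map(\dR,\dR)} \arrow[r,"\Phi"] & {\Map(\PD,\PD).}
\end{tikzcd}
\end{center}
The horizontal maps are equivalences by Proposition~\ref{ff}, applied over $A$ and over $k$. The fiber of the left vertical map over the identity is the space of maps from $F$ to $F'$ in $\Def(\dR)$.

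Ordinary commutative algebras form a full subcategory of $\mathbb{E}_\infty$-algebras \cite[Prop.~7.1.3.18]{Lur17}. So by Lemma~\ref{islift}, the two spaces on the right are sets of ordinary natural transformations, and the fiber of the right vertical map over the identity is the set of morphisms of lifts $\Phi F\to\Phi F'$. By Theorem~\ref{lifts}, this set has exactly one element.

Thus $\Def(\dR)$ is a nonempty $\infty$-category all of whose mapping spaces are contractible. It is therefore equivalent to a point.
\end{proof}

\end{document}
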